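# Exact zeros of the Loschmidt echo and quantum speed limit time in interacting finite-size systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the Loschmidt echo of an interacting finite-size system vanishes exactly. For Ising models on any connected lattice with arbitrary diagonal interactions, we prove that exact zeros exist and relate them to the statistics of the initial magnetization. For the Ising ring of length $L$ with an interaction of any strength outside a countable set, the zeros set in when the ground-state fidelity falls to $1/2$, up to an error $2^{-L/2}$. Quenches of size $O(L^{-1/2})$ therefore produce them, even inside one phase. For a noncritical initial state and large fixed $L$, the fields with exact zeros are dense in whole intervals, whereas the free ring has at most $L/2$ such fields. Finally, the quantum speed limit time for quenches inside one phase, which is infinite in the free ring, is of the order of the inverse interaction strength at weak coupling.

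## I. Introduction

Quantum simulators can follow the return probability of small spin systems after a quench, which has made dynamical quantum phase transitions (DQPTs) accessible to experiment [1–3]. The central quantity is the Loschmidt echo (LE) $|\mathcal G(t)|^2$, with
$$\mathcal G(t)=\langle\psi|e^{-iH_ft}|\psi\rangle .\tag{1}$$
Here $\psi$ is the prequench ground state, $H_f$ is the postquench Hamiltonian, and $\hbar=1$. The zeros of $\mathcal G$ in complex time are called Fisher zeros. A DQPT occurs when they reach the real axis in the thermodynamic limit.

Zhou, Zeng and Chen showed that real zeros also occur at finite size [4]; see also Ref. [5]. In the transverse field Ising ring they occur at $L/2$ postquench fields. These all lie across the equilibrium transition and become dense only as $L\to\infty$. The construction has been extended to twisted boundaries [6] and linear ramps [7]. Its analytical basis is the factorization of $\mathcal G$ into momentum modes.

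Without factorization, zeros have been studied in particular models [6,8,9], and DQPTs have been found for quenches inside one phase [10]. Novotný *et al.* approximate the Fisher zeros using the envelope of the energy distribution [11]. In a collective Ising model, they find that the quench needed to bring these approximate zeros to the real axis shrinks with size. Exact conditions for orthogonality are known for three levels [12]. These works leave open whether an interacting lattice system must have exact zeros, and how the corresponding fields are distributed.

We answer both questions. Exact zeros exist without any assumption of solvability, translation invariance or weak coupling (Theorem 1). In the interacting ring their onset is set by the fidelity rather than by the critical point (Theorem 2), and their fields are dense at fixed size (Theorem 3). The use of Kronecker's theorem and closed polygons to find *complex* zeros of exponential sums is classical [13]. What we add is a proof that these zeros reach the *real* axis, together with the required independence of levels in a concrete model.

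Following Ref. [4], we call the time of the first exact zero the quantum speed limit (QSL) time. General inequalities bound it only from below [14]. We find its order of magnitude for the zeros created by a weak interaction (Theorem 4).

Section II treats the exact zeros and Sec. III the QSL time. Section IV gives a summary and outlook. The longer proofs are in the appendices.

## II. Exact zeros of Loschmidt echo in interacting finite-size systems

Consider a connected lattice of $L\ge2$ sites with
$$H(h)=-\sum_{\langle ij\rangle}J_{ij}\sigma_i^x\sigma_j^x+U-hM,\qquad M=\sum_j\sigma_j^z .\tag{2}$$
Here $J_{ij}>0$, and $U$ is any real function of the $\sigma_j^z$. As in Ref. [4], we work in the sector with an even number of down spins. By the Perron–Frobenius theorem, the ground state $\psi_h$ in this sector is simple and has strictly positive amplitudes in the $\sigma^z$ basis.

We start from $\psi=\psi_{h_i}$ and quench to the field $h$. Then
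$$\mathcal G(z,h)=\sum_np_ne^{-iE_nz},\tag{3}$$
where $E_n$ runs over the distinct levels of $H(h)$ and $p_n$ is the weight of $\psi$ on $E_n$. The lowest level is $E_0$, and $p_0=|\langle\psi_h|\psi\rangle|^2>0$ is the fidelity.

An *exact zero* is a pair $(t,h)$ with $t>0$ and $\mathcal G(t,h)=0$. Let $\mathcal Z$ be the set of fields that have one. For real $t$,
$$|\mathcal G(t,h)|\ge2p_{\max}-1,\qquad p_{\max}=\max_np_n ,\tag{4}$$
so $\mathcal Z$ contains no field with $p_{\max}>1/2$.

At $h=h_i$ there are no Fisher zeros. Appendix A shows that they cannot enter the lower half-plane from infinity, which gives our main tool.

**Lemma 1.** *Suppose $\mathcal G(z,h_1)=0$ with $\operatorname{Im}z<0$. Then there are infinitely many exact zeros with $h$ strictly between $h_i$ and $h_1$, and one of them has $t\le C(1+|z|)$. At fixed $L$, the constant $C$ is uniform on compact sets of fields and couplings.*

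Let $P(m)$ be the probability of $2m$ down spins in $\psi$, and put $Q(w)=\sum_mP(m)w^m$. This polynomial has degree $\lfloor L/2\rfloor$.

**Theorem 1.** *For every model (2):*

*(a) If $Q$ has a root with $|w|>1$, there are infinitely many exact zeros with $h<h_i$.*

*(b) If $Q$ has a root with $|w|<1$, there are infinitely many exact zeros with $h>h_i$.*

*(c) A root with $|w|=1$ gives exact zeros for the infinite-field quench generated by $M$.*

*At least one case occurs. For even $L$, case (a) occurs whenever $\langle M\rangle_\psi>0$, and case (b) whenever $\langle M\rangle_\psi<0$.*

*Proof.* As $h\to\mp\infty$,
$$\mathcal G(z/|h|,h)\to e^{\mp izL}Q(e^{\pm4iz})$$
locally uniformly in $z$. This gives (c). In cases (a) and (b) the corresponding limit has a zero with $\operatorname{Im}z<0$. By Hurwitz's theorem so does $\mathcal G$ for large $|h|$, and Lemma 1 applies. For even $L$, the roots $w_j$ satisfy
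$$\langle M\rangle_\psi=L-4Q'(1)=2\sum_j\frac{|w_j|^2-1}{|1-w_j|^2},$$
which proves the last statement. ∎

To locate the zeros, we turn to the ring with even $L\ge6$,
$$H(h)=-\sum_{j=1}^L\sigma_j^x\sigma_{j+1}^x-hM-gW .\tag{5}$$
The interaction is either nearest-neighbor, $W=\sum_j\sigma^z_j\sigma^z_{j+1}$, or collective, $W=M^2/L$.

At $g=0$ this is the model of Ref. [4], which is solved by free fermions [15]. For each $k=\pi(2m-1)/L$ with $m=1,\dots,L/2$, the modes $\pm k$ span an even and an odd two-dimensional space. Let $\tau_k^a$ be Pauli matrices on the even space and zero on the odd one, with $\tau_k^z=1-n_k-n_{-k}$. Then $M=2\sum_k\tau_k^z$ and
$$H|_{g=0}=-2\sum_k\left[(h-\cos k)\tau_k^z+\sin k\,\tau_k^x\right].\tag{6}$$
The levels are $-2\sum_ks_ke_k$, where $s_k\in\{0,\pm1\}$ and $e_k=\sqrt{1-2h\cos k+h^2}$. The functions $e_k(h)$ are linearly independent, since their branch points $e^{\pm ik}$ are distinct.

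Only the $N=2^{L/2}$ *pair levels*, those with all $s_k=\pm1$, are populated at $g=0$. The modes are excited ($s_k=-1$) independently, with probabilities
$$u_k=\frac12\left[1-\frac{1+hh_i-(h+h_i)\cos k}{e_k(h)\,e_k(h_i)}\right].\tag{7}$$
The zeros of Ref. [4] are the solutions of $u_k=1/2$. Within one phase, $u_k<1/2$ for all $k$. For this model, each root of $Q$ corresponds to one solution of $u_k=1/2$, on the side of $h_i$ given by Theorem 1.

The free zeros are sparse because the pair levels obey many integer relations. The interaction removes these relations. Call $g$ *generic* if it is transcendental over $\mathbb Q(h_i)$, and call $h$ generic if it is transcendental over $\mathbb Q(h_i,g)$. Each condition excludes only countably many values. Appendix B proves the following.

**Lemma 2.** *For generic $g$ and $h$, the pair levels continue analytically to a set $\mathcal P$ of $N$ simple levels, including $E_0$, with these properties.*

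*(i) In every integer relation $\sum_nm_nE_n=0$, the coefficient $m_n$ is constant on $\mathcal P$.*

*(ii) Every level in $\mathcal P$ has positive weight.*

*(iii) Call a quadruple admissible if it consists of $E_0$ and three levels of $\mathcal P$ that share an excited mode. For any labeling $a,b,c,d$ of such a quadruple, with primes denoting $\partial_h$,*
$$(E_a-E_b)(E_c'-E_d')\ne(E_a'-E_b')(E_c-E_d).$$

Call a phase vector *attainable* if it has the form $\theta_n=\varphi_n-sE_n$, where $s$ is real, $\varphi$ is supported on $\mathcal P$, and $\sum_n\varphi_n=0$. By (i), such a vector is annihilated by every integer relation. Kronecker's theorem therefore gives times $t_l\to+\infty$ with
$$e^{-iE_nt_l}\to e^{i\theta_n}\quad\text{for all }n.\tag{8}$$

**Theorem 2.** *Let $g$ be generic, of any size.*

*(a) There is no exact zero at a field with $p_0>1/2$. If $p_0(h_1)<\frac12-2^{-L/2}$, there are infinitely many exact zeros with $h$ between $h_i$ and $h_1$.*

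*(b) There is a constant $C=C(h_i,g)$ such that, for every even $L\ge\max(6,C^2)$, both $(h_i-C/\sqrt L,\,h_i)$ and $(h_i,\,h_i+C/\sqrt L)$ contain fields with exact zeros.*

*Proof.* The first claim is Eq. (4). For the second, choose a generic $h$ between $h_i$ and $h_1$ with $p_0<1/2-1/N$. Some excited level $j\in\mathcal P$ has $p_j\le(1-p_0)/(N-1)$, and hence $p_0+p_j<1/2$.

Apply Eq. (8) with $\theta_0=\pi$, $\theta_j=-\pi$ and all other phases zero. Then $\mathcal G(t_l+z,h)$ converges locally uniformly to
$$\mathcal G(z,h)-2p_0e^{-iE_0z}-2p_je^{-iE_jz}.$$
This function is real on the imaginary axis. It is positive at $z=0$ and negative at $z=-i\tau$ for large $\tau$, so it vanishes in between. Hurwitz's theorem and Lemma 1 give (a).

Appendix C proves, with no assumption on the gap,
$$p_0(h)\le\frac{C'}{L(h-h_i)^2}\qquad(0<|h-h_i|\le1),\tag{9}$$
where $C'$ is independent of $L$. Since $1/2-1/N\ge3/8$, (b) follows. ∎

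The scale $L^{-1/2}$ is optimal whenever the gap near $h_i$ is bounded below uniformly in $L$. In that case $\|\partial_h\psi_h\|^2=O(L)$ (Appendix C), so $p_0>1/2$ for $|h-h_i|<c/\sqrt L$.

We next describe $\mathcal Z$ beyond the onset. Put $\eta=6\cdot2^{-L/2}$. Call the initial state *noncritical* if, uniformly in $L$, $H(h_i)$ has a gap in the even sector and $\langle(M-\langle M\rangle)^3\rangle_\psi=O(L)$. The second property follows from exponential clustering. For the nearest-neighbor ring, both hold for example when $|h_i|\gg1+|g|$ [16].

**Theorem 3.** *Let $g$ be generic and $L$ fixed.*

*(a) For either interaction, $\mathcal Z$ is dense in the open set of fields where*
$$p_0<\tfrac12-\eta,\qquad\Big(\sum_{n\ne0}p_n^2\Big)^{1/2}<p_0-\eta .\tag{10}$$
*If the initial state is noncritical and $L$ is large enough, this set contains an interval on each side of $h_i$, within distance $C/\sqrt L$.*

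*(b) For the collective interaction, $\mathcal Z$ is dense in the whole set $\{h:p_{\max}<1/2\}$.*

*(c) For the nearest-neighbor interaction, let $K$ be a compact set of fields on which the free ring has $p_{\max}<1/2$. Assume that $K$ avoids the finitely many crossings of free levels. Then $K\subset\overline{\mathcal Z}$ for all sufficiently small generic $g$.*

The proof is in Appendix D. By Eq. (4), the threshold $1/2$ in (b) and (c) cannot be raised.

## III. Quantum speed limit time in the presence of interactions

Let $h_1\ne h_i$ lie in the same phase of the free ring as $h_i$, and let $I$ be the closed interval between them. Define
$$\tau_{\rm QSL}(I)=\inf\{t>0:\ \mathcal G(t,h)=0\text{ for some }h\in I\}.$$
At $g=0$ this time is infinite. The next result needs no genericity.

**Theorem 4.** *Take the nearest-neighbor ring with even $L\ge L_0(h_i,h_1)$. There are positive constants $c$, $C$ and $g_0$, which may depend on $L$, such that*
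$$\frac c{|g|}\le\tau_{\rm QSL}(I)\le\frac C{|g|}\qquad\text{for all }0<|g|<g_0 .$$

*Proof.* At $g=0$ we have $|\mathcal G|\ge\prod_k(1-2u_k)$, which is bounded below on $I$. The interaction changes $\mathcal G$ by $O(|g|(1+t))$. This gives the lower bound.

For the upper bound, choose $h\in I$ close to $h_1$ such that the frequencies $\omega_k=4e_k$ are rationally independent. Only countably many fields are excluded, and the pair levels at $h$ are then simple. Label them by the set $S$ of excited modes. Equation (B1) gives
$$\langle W\rangle_S=\text{const}+\sum_{k\in S}v_k+\frac{32}L\sum_{k<q\in S}F_{kq},$$
$$F_{kq}=\frac{(1-\cos k\cos q)(h-\cos k)(h-\cos q)+\sin^2k\,\sin^2q}{e_ke_q},$$
with real $v_k$. Since $F=1$ at $k=q=\pi/2$, there is an $L$-independent interval $D$ around $\pi/2$ on which $1/2\le F_{kq}\le3/2$.

Let $g\to0$ with fixed sign. By Kronecker's theorem and uniform recurrence, we can choose times $t_g=\pi L/(32|g|)+o(1/|g|)$ at which the phases $\omega_kt_g$ converge to any prescribed values. These phases absorb the $v_k$. For any $\theta$, first-order perturbation theory then gives
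$$e^{iE_0(t_g+z)}\mathcal G(t_g+z,h)\to R(\zeta),\qquad\zeta_k=e^{i\theta_k-i\omega_kz},$$
$$R(\zeta)=R(0)\sum_S\prod_{k\in S}r_k\zeta_k\prod_{k<q\in S}e^{\pm i\pi F_{kq}} .$$
Here $r_k=u_k/(1-u_k)<1$ and $R(0)=\prod_k(1-u_k)\ge2^{-L/2}$. On the unit polydisk, $|R|\le1$.

We claim that $R$ vanishes at $\zeta_k=e^{i\theta_k-\omega_k\tau}$ for some $\theta$ and some $\tau>0$. Suppose not. Then for every such $\zeta$, the polynomial $x\mapsto R(x\zeta)$ has no zero on $|x|=1$. It has none in $|x|\le1$ for large $\tau$, and by continuity the same holds for all $\tau>0$.

Since $\operatorname{Re}\ln R\le0$, Carathéodory's inequality bounds the coefficient of $x^2$ in $\ln R(x\zeta)$:
$$\Big|\sum_{k<q}r_kr_q\big(e^{\pm i\pi F_{kq}}-1\big)\zeta_k\zeta_q-\frac12\sum_kr_k^2\zeta_k^2\Big|\le2\ln\frac1{R(0)}\le L\ln2 .$$
Letting $\tau\to0$ and using the maximum principle extends this bound to the whole polydisk.

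Take $\zeta_k=1$ for $k\in D$ and $\zeta_k=0$ otherwise. On $D$ we have $\cos\pi F_{kq}\le0$, so the left side is at least $\frac12(\sum_{k\in D}r_k)^2$. By Eq. (7), $r_k$ is bounded below on $D$ uniformly in $L$. The left side thus grows as $L^2$, which is a contradiction for $L\ge L_0$.

By Hurwitz's theorem, $\mathcal G(\cdot,h)$ has a zero near $t_g-i\tau$ for all small $g$. Lemma 1 turns it into an exact zero in $I$ at a time $O(1/|g|)$. ∎

## IV. Summary and outlook

Exact zeros of the LE exist for the whole class (2), in any dimension. Two features of the free solution, the finite set of fields and their confinement to the opposite phase, do not survive interactions. In the interacting ring the zeros begin at fidelity $1/2$, and their fields are dense in intervals at fixed size. At weak coupling, the first zero inside a phase appears after a time of order $1/|g|$. An exact zero in a finite system is therefore not, by itself, evidence that a phase boundary was crossed.

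Theorems 2 and 3 do not cover the countably many nongeneric couplings. Our bounds on the times of the zeros are not uniform in $L$, so they do not imply a DQPT in the thermodynamic limit. It remains open how these times grow with $L$, and whether Theorem 3(b) holds for the nearest-neighbor ring at strong coupling.

## Appendix A: Fisher zeros cannot come from infinity

Put $f_h(z)=e^{iE_0z}\mathcal G(z,h)$. On a compact set of parameters, $p_0$ and the gap have positive lower bounds. Hence there is a $Y$ such that no $f_h$ vanishes for $\operatorname{Im}z\le-Y$.

All real translates of the $f_h$ belong to one compact family of exponential sums. Its members have a constant term bounded below, a bounded number of further terms with bounded coefficients, and frequencies in a compact subset of $(0,\infty)$. None of them vanishes identically. By compactness there is a $c>0$ with the following property: every $z_0$ with $-Y\le\operatorname{Im}z_0\le0$ is the center of a circle of radius at most $1$ on which $|f_h|\ge c$.

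On that circle, Duhamel's formula gives $|f_h-f_{h'}|\le C_1(1+|z_0|)|h-h'|$. By Rouché's theorem, a zero at $z_0$ can be followed continuously, inside the circle, while the field changes by $c_2/(1+|z_0|)$.

During such a step, $\ln(1+|z|)$ changes by at most $2/(1+|z_0|)$. This is $2/c_2$ times the length of the step. Thus, as we move from $h_1$ toward $h_i$ with the zero in the lower half-plane, $1+|z|$ stays within a constant factor of its initial value. Finitely many steps therefore suffice.

Since $f_{h_i}\equiv1$, the zero must reach the real axis before $h_i$. It does so at a point $t\neq0$ with $1+|t|$ comparable to the initial value of $1+|z|$. The identity $\mathcal G(-t,h)=\overline{\mathcal G(t,h)}$ lets us take $t>0$.

Finally, $\mathcal G(\cdot,h_1)$ is almost periodic. By Hurwitz's theorem, one zero in the lower half-plane gives others of arbitrarily large modulus. These produce exact zeros at arbitrarily large times. ∎

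## Appendix B: Relations among the interacting levels

We use the exceptional points of the free ring at complex field [17]. Levels are exchanged when such a point is encircled, as studied for interacting chains in Ref. [18].

**The interaction in momentum space.** Write $\sigma_j^z=1-2n_j$ and project $W$ onto the even space of one mode $k$. By momentum conservation, the terms of $\sum_jn_jn_{j+1}$ that then couple $k$ to other modes come from
$$\frac1L\sum_{p,p'}[1-\cos(p-p')]\,n_pn_{p'}\quad\text{and}\quad\frac4L\sum_{p,q>0}\sin p\,\sin q\;\tau_p^+\tau_q^- .$$
The projection of $W$ is therefore the sum of an operator on mode $k$ alone, an operator on the other modes alone, and
$$\sum_{q\ne k}\left[J^z_{kq}\tau_k^z\tau_q^z+J^x_{kq}(\tau_k^x\tau_q^x+\tau_k^y\tau_q^y)\right].\tag{B1}$$
For nearest neighbors, $J^z_{kq}=\frac8L(1-\cos k\cos q)$ and $J^x_{kq}=\frac8L\sin k\sin q$. For the collective interaction, $J^z_{kq}=8/L$ and $J^x_{kq}=0$.

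**Generic points.** Let $\Omega\subset\mathbb C^2$ be the set of $(h,g)$ where the number of distinct eigenvalues is maximal. It is the complement of an algebraic curve, and the levels are locally holomorphic on it.

Fix any real $h_0$ that is not a crossing of free levels. Near $(h_0,0)$ the pair levels are simple and holomorphic. Continue them to the given generic point along a path in $\Omega$ close to a real segment. The ground level is simple for all real parameters, so it continues to the ground level. Likewise $\psi$ continues as a function of $g$. This defines $\mathcal P$.

The levels, their derivatives and their weights are algebraic functions of $(h,g)$ over $\mathbb Q(h_i)$. If such a function vanishes at a generic point, so does the constant term of its minimal polynomial. That term is then the zero polynomial, and the function vanishes identically.

It thus suffices to check (ii) and (iii) at $g=0$. Property (ii) follows from $0<u_k<1$ for $h\ne h_i$. For (iii), let $k$ be the shared excited mode. One of the two energy differences contains $e_k$, while the other is a nonzero combination of the remaining $e_q$. Their ratio is not constant, so their Wronskian is not identically zero.

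By the same principle, an integer relation at a generic point holds identically. It can therefore be transported along any path in $\Omega$. It remains to prove (i) for such relations near $(h_0,0)$.

**Levels near an exceptional point.** Fix $k$. At $h=e^{ik}$, the $k$ term of Eq. (6) is $-2\sin k\,(i\tau_k^z+\tau_k^x)$. It is nilpotent, with null vector $r=(1,-i)^T$, and
$$r^Tr=0,\qquad r^T\tau^zr=2,\qquad r^T\tau^xr=-2i,\qquad r^T\tau^yr=0 .$$
Choose a vector $r'$ that this term maps to $r$; then $r^Tr'\ne0$. The other modes are diagonalizable, since $e_q^2=2e^{ik}(\cos k-\cos q)\ne0$.

Put $h=e^{ik}+gx$ with $x$ bounded and $g>0$ small. We follow Lidskii's scaling argument [19]. The generalized eigenspace of an unperturbed eigenvalue $d$ is
$$(r\otimes V)\oplus(r'\otimes V)\oplus V',$$
where $V$ is spanned by eigenstates of the other modes and $V'$ has mode $k$ odd. Up to $O(g^2)$, the perturbation acts on this space by the compression of $-g(xM+W)$.

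Rescale the three summands by $1$, $g^{1/2}$ and $g^{1/4}$. The reduced matrix $(H-d)/g^{1/2}$ then converges to
$$\begin{pmatrix}0&1&0\\\Phi&0&0\\0&0&0\end{pmatrix},$$
where $\Phi$ is the compression of $-r^T(xM+W)r/(r^Tr')$ to $V$.

Terms that do not act on mode $k$ drop out of $\Phi$, because $r^Tr=0$. By Eq. (B1), each remaining term acts on at most one other mode $q$. Flipping $s_q$ changes $d$ by $\pm4e_q\ne0$, so $\Phi$ is diagonal. In an eigenstate of mode $q$, the diagonal elements of $(\tau^z_q,\tau^x_q,\tau^y_q)$ are $s_q(e^{ik}-\cos q,\sin q,0)/e_q$. The entries of $\Phi$ are therefore $c(x-x_s)$, with $c\neq0$ and
$$x_s=\text{const}-\frac14\sum_{q\ne k}s_qb_q,\qquad b_q=\frac{2J^z_{kq}(e^{ik}-\cos q)-2iJ^x_{kq}\sin q}{e_q}.$$
Every eigenvalue thus has one of the forms
$$d+o(g^{1/2}),\qquad d\pm g^{1/2}\sqrt{c(x-x_s)}+o(g^{1/2}),\tag{B2}$$
uniformly for bounded $x$.

For the nearest-neighbor and collective interactions, respectively, substitution gives
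$$b_q=\frac8L\,e_q\,(e^{-ik}-\cos q),\qquad b_q=\frac{16}L\,\frac{e^{ik}-\cos q}{e_q}.$$
Choose the roots $e_q$ on two rays that meet at a right angle. By Thales' theorem, for either fixed sign the numbers $e^{\pm ik}-\cos q$ lie in an open sector of angle $\pi/2$. Hence all $e_q$ lie in one open half-plane, and all $b_q$ lie in one open half-plane.

It follows that the pattern $s^*=(+1,\dots,+1)$ of the other modes shares neither its value of $d$ nor its value of $x_s$ with any other pattern in $\{0,\pm1\}^{L/2-1}$. For this pattern, parity forces mode $k$ to be even. It therefore gives exactly two eigenvalues, separated from the rest of the spectrum in a neighborhood of $(e^{ik},0)$.

**Proof of (i).** Take two pair levels $a,b$ that differ only in $s_k$. At $g=0$, encircling $h=e^{iq}$ reverses only the sign of $e_q$. So there is a path from $h_0$ into that neighborhood, avoiding all collisions of free levels, which takes $a$ and $b$ to the two levels with pattern $s^*$. The same holds for small $g>0$, after a slight deformation that keeps the path in $\Omega$.

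Transport the relation along this path, and then to a small circle around $x_{s^*}$. Choose its radius in a fixed range $[\rho,2\rho]$ so that the circle lies in $\Omega$. For small $\rho$, all other limit functions in Eq. (B2) are single-valued on the disk. Any two of them are either identical or nowhere equal there.

One turn around the circle therefore exchanges $E_a$ and $E_b$, and changes every other level by $o(g^{1/2})$. Subtracting the relations before and after the turn gives
$$(m_a-m_b)(E_a-E_b)=o(g^{1/2}).$$
Since $|E_a-E_b|$ is of order $g^{1/2}$, letting $g\to0$ yields $m_a=m_b$. Single flips connect all pair levels, which proves (i). ∎

## Appendix C: The fidelity bound

Throughout, $|h-h_i|\le1$ and constants are independent of $L$. Let $X_j=\sigma_j^x\sigma_{j+1}^x$. We first prove the entrywise inequality
$$X_j\psi_h\ge\gamma\psi_h\tag{C1}$$
for some $\gamma\in(0,1)$.

Split the diagonal part of $H$ into a part that commutes with $X_j$ and a remainder of norm at most $u=2(|h_i|+1)+4|g|$. Let $H'$ be $H$ without this remainder. The Trotter formula gives, entrywise,
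$$e^{-u}e^{-H'}\le e^{-H}\le e^ue^{-H'}.$$
Also $e^{-H'}=(\cosh1+X_j\sinh1)\,e^{-H'-X_j}$, and the last factor has nonnegative entries. Hence $X_je^{-H'}\ge\tanh(1)\,e^{-H'}$. Applying these inequalities to $\psi_h$ proves (C1) with $\gamma=e^{-2u}\tanh1$.

Define
$$A=\sum_j(\sigma_j^+\sigma_{j+1}^+-\text{H.c.}),\qquad B=\sum_j(\sigma_j^+\sigma_{j+1}^++\text{H.c.}),$$
so that $[M,A]=4B$. The flip $X_{j+1}$ exchanges configurations in which spins $j$ and $j+1$ are aligned with those in which they are not. By (C1), the aligned configurations carry at least a fraction $\gamma^2/2$ of $\langle\psi_h|\psi\rangle$. Using (C1) once more gives
$$\langle\psi_h|B|\psi\rangle\ge\tfrac12\gamma^3L\,\langle\psi_h|\psi\rangle .\tag{C2}$$

We now use a standard inequality between sum rules. Let $T_h=[H(h),A]$ and $\mu_j=\langle A\psi_h|(H(h)-E_0)^j|A\psi_h\rangle$. Then
$$\mu_1=\tfrac12\langle[iA,[H,iA]]\rangle_{\psi_h},\qquad\mu_3=\tfrac12\langle[T_h,[H,T_h]]\rangle_{\psi_h} .$$
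Both are $O(L)$, because $H$ and $A$ are sums of few-body terms with bounded total norm per site. The Cauchy–Schwarz inequality gives
$$\|T_h\psi_h\|^2=\mu_2\le\sqrt{\mu_1\mu_3}=O(L).$$
The operators $T_h$ are Hermitian, and $T_{h_i}-T_h=4(h-h_i)B$. Thus $|h-h_i|\,\langle\psi_h|B|\psi\rangle=O(\sqrt L)$. Together with (C2), this proves Eq. (9).

We also record the sum rule for $\tilde M=M-\langle M\rangle$ in the state $\psi_h$:
$$\langle\tilde M(H(h)-E_0)\tilde M\rangle_{\psi_h}=8\langle B\rangle_{\psi_h}\in[4\gamma^3L,\,8L].\tag{C3}$$
If the gap is at least $\Delta$, it gives $\|\partial_h\psi_h\|^2\le8L/\Delta^3$.

## Appendix D: Density of the fields with exact zeros

Write $\Psi(\theta)=\sum_np_ne^{i\theta_n}$.

**Lemma 3.** *Let $g$ and $h$ be generic and $\theta$ attainable. Suppose $\Psi(\theta+\varphi)=0$ for infinitely many $\varphi$ modulo $2\pi$, all supported on one admissible quadruple and with $\sum_n\varphi_n=0$. Then $h\in\overline{\mathcal Z}$.*

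*Proof.* Put $z_n=e^{i(\theta_n+\varphi_n)}$, and define $\mathcal A=\sum_np_nE_nz_n$ and $\mathcal B=\sum_np_nE_n'z_n$. We first show that $\operatorname{Im}(\bar{\mathcal A}\mathcal B)\ne0$ at one of the given zeros.

Regard the four varying $z_n$ as complex variables with fixed product. Let a star denote conjugation of the coefficients together with $z_n\to1/z_n$. If the claim fails, the algebraic set
$$\Psi=\Psi^*=\mathcal A^*\mathcal B-\mathcal A\mathcal B^*=0$$
is infinite. It is therefore noncompact in $(\mathbb C\setminus\{0\})^4$.

Along a suitable escaping sequence, the fixed product forces one coordinate to tend to infinity and one to zero. The four weights are nonzero, so the equations $\Psi=\Psi^*=0$ force two coordinates $z_a,z_b$ to tend to infinity and the other two, $z_c,z_d$, to zero. Moreover $p_az_a+p_bz_b=O(1)$ and $p_c/z_c+p_d/z_d=O(1)$. Hence
$$\mathcal A^*\mathcal B-\mathcal A\mathcal B^*=p_ap_c\frac{z_a}{z_c}\Big[(E_c-E_d)(E_a'-E_b')-(E_a-E_b)(E_c'-E_d')+o(1)\Big].$$
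By Lemma 2(iii) this is eventually nonzero, a contradiction.

Take a zero with $\operatorname{Im}(\bar{\mathcal A}\mathcal B)\ne0$, and times $t_l$ that realize its phases as in Eq. (8). Locally uniformly in real $x$ and $y$,
$$\mathcal G(t_l+x,\,h+y/t_l)\to\sum_np_nz_ne^{-i(xE_n+yE_n')} .$$
The limit vanishes at the origin, with nonzero Jacobian $\operatorname{Im}(\bar{\mathcal A}\mathcal B)$. This zero has degree $\pm1$, so it persists for large $l$. The fields of the resulting exact zeros tend to $h$. ∎

**Proof of Theorem 3(a).** Merging levels can only increase $\sum_np_n^2$, so condition (10) is open. It suffices to treat generic $h$.

Among the $N/2$ pair levels with a given excited mode, choose the three of smallest weight, $a,b,c$. Their total weight is at most $\eta$. Let $\mathcal G_1(s)$ be the sum (3) at time $s$ with the levels $0,a,b,c$ omitted. Then $\mathcal G_1(0)\ge1-p_0-\eta>p_0+\eta$. The time average of $|\mathcal G_1|^2$ is at most $\sum_{n\ne0}p_n^2$, so $|\mathcal G_1(s_1)|<p_0-\eta$ for some $s_1>0$.

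Fix $(\varphi_a,\varphi_b)$ and put $\varphi_c=-\varphi_0-\varphi_a-\varphi_b$. The loop $\varphi_0\mapsto\Psi(\varphi-sE)$ has winding number $0$ at $s=0$ and $1$ at $s=s_1$. It therefore passes through zero for some $s$.

So the compact semianalytic set of zeros $(s,\varphi)$ projects onto the two-torus of $(\varphi_a,\varphi_b)$, and has dimension at least two. If its fiber over every $s$ were finite, its dimension would be at most one [20]. Some fiber is therefore infinite, and Lemma 3 applies.

Now let the initial state be noncritical, with gap $\Delta$, and let $L$ be large. By Eq. (9) and continuity, each side of $h_i$ contains a field $h=h_i+\delta$ with $p_0=1/2-2\eta$ and $|\delta|\le C/\sqrt L$. The variational principle gives $1-p_0\le2|\delta|L/\Delta$, so $|\delta|\ge\Delta/(4L)$. By (C3), the third central moment of the postquench energy satisfies
$$\kappa_3=\delta^2\left[8\langle B\rangle_\psi-\delta\langle\tilde M^3\rangle_\psi\right]\ge c/L .$$

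If (10) failed at this field, one excited level would have weight at least
$$\frac{(1/2-3\eta)^2}{1/2+2\eta}\ge\frac12-8\eta .$$
The energy distribution would then be within $O(\eta)$ of an equal mixture of two levels. Since $\|H\|=O(L)$, this gives $\kappa_3=O(\eta L^3)$, a contradiction. So (10) holds at this field, and hence on an interval around it.

**Proof of Theorem 3(b) and (c).** Suppose first that all the weight lies on $\mathcal P$ and that $p_{\max}<1/2$. Then there is a closed, non-flat polygon with sides $p_n$. Rotating it, we obtain a zero of $\Psi(\varphi)$ on the hyperplane $\sum_{\mathcal P}\varphi_n=0$.

The differential of $\Psi$ on this hyperplane is surjective at that zero, because two sides are not parallel and the rotation direction lies in the kernel. Such a zero persists under any small change of the weights, including a small weight outside $\mathcal P$.

Near it, the zeros form a manifold of dimension $N-3$. Project this manifold onto the $N-4$ phases outside an admissible quadruple. By the rank theorem some fiber is infinite, so Lemma 3 applies at generic $h$.

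The collective interaction preserves the space in which every mode is even. The ground state lies in this space at $g=0$, and it stays there because it is simple and continuous in $g$. Thus all the weight lies on $\mathcal P$. Since $\{h:p_{\max}<1/2\}$ is open, (b) follows.

For (c), define $\mathcal P$ near each point of $K$ by taking that point as $h_0$. As $g\to0$, the weights converge to the free weights uniformly on a neighborhood of $K$. Persistence of the zero and compactness of $K$ complete the proof. ∎
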